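# A short self-contained proof of the Takigiku–Tsuchioka identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takigiku and Tsuchioka expressed certain level 2 principal characters of $A^{(2)}_{6n\pm1}$ as Andrews–Gordon type series. We prove their theorem in full by manipulating finite sums. The two rules we use are that $(1-p^r)/(p;p)_r=1/(p;p)_{r-1}$, and that an odd function sums to zero against an even weight. Neither the Bailey lattice nor any summation theorem is assumed.

## 1. Introduction

Throughout, $0<q<1$ and $p=q^2$. We write $(p)_r=(p;p)_r$, with $1/(p)_r=0$ for $r<0$. The quintuple product is
$$Q(w,x)=(-w/x,-x,w;w)_\infty\,(w/x^2,wx^2;w^2)_\infty .$$

**Theorem.** *Let $\varepsilon\in\{0,1\}$, $k\ge1$ and $0\le b\le k$ be integers. Put $J_t=j_t+\dots+j_{k-1}$ and*
$$E=\frac{k+1-\varepsilon}{2}\,i^2+(b-1+\varepsilon)i+2\sum_{t=1}^{k-1}J_t(J_t+i)+2\sum_{t=k+1-b}^{k-1}J_t ,$$
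*where empty sums are $0$. Then*
$$\sum_{i,j_1,\dots,j_{k-1}\ge0}\frac{q^{E}}{(p)_i(p)_{j_1}\cdots(p)_{j_{k-1}}}=\frac{Q\big(q^{3k+1+\varepsilon},\,q^{\,b+(k-1+\varepsilon)/2}\big)}{(p)_\infty}.\tag{1}$$

For $k=2n+1-\varepsilon$ with $n\ge 1$, this is exactly the main theorem of Takigiku and Tsuchioka [TT, Theorem 1.2]. The right side is then
$$\frac{Q(q^{6n+4-2\varepsilon},q^{n+b})}{(q^2;q^2)_\infty}=\chi_{A^{(2)}_{6n+(-1)^\varepsilon}}(\Lambda'_{n+b}).$$
In that case both sides are power series in $q$, so assuming $0<q<1$ loses nothing.

### Known proofs

I know of two earlier proofs.

1. Takigiku and Tsuchioka [TT] fix $i$ and apply the Bailey lattice [AAB, Corollary 4.2] to the unit Bailey pair relative to $p^{i+1}$. This leaves an alternating double sum. They evaluate it by residue classes modulo 3, using a summation quoted from Warnaar (or a Wilf–Zeilberger certificate) and its $q\mapsto1/q$ dual. They finish with the quintuple product identity.

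2. Although [TT] does not mention this, (1) is Theorems 2.1 and 2.3 of Feigin, Foda and Welsh [FFW], with $g=k$, $s=k+1-b$ and $q\mapsto q^2$. These identities had been conjectured by Bytsko [By]. The proof in [FFW] specializes the general fermionic formulas for Virasoro characters in Welsh's memoir [We], adds two characters, and applies the quintuple product identity.

Some of the underlying Virasoro character formulas were obtained earlier by Bailey iteration [A, FQ]. The companion conjecture of [TT] for $A^{(2)}_{6n+3}$ was recently proved by Wang [Wa], again using the Bailey lattice.

### What is new

The contribution is the proof. Instead of fixing $i$, we absorb it into the other variables by setting $N_t=i+2J_t$. The whole multisum can then be summed one variable at a time, and the double sum of [TT] never arises. The oddness of a single function gives both the initial evaluation and the dependence on $b$. All $k$, $b$ and $\varepsilon$ are treated together, with no case analysis modulo 3.

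Section 2 is the whole proof. Like the earlier proofs, it ends with the classical quintuple product identity
$$Q(w,x)=\sum_{m\in\mathbb Z}\psi(m)\,w^{m(m-1)/6}x^m,\tag{2}$$
where
$$\psi(m)=1,\,1,\,0,\,-1,\,-1,\,0\quad\text{for}\quad m\equiv0,1,2,3,4,5\pmod 6 .$$
Nothing else is quoted, and Section 3 derives (2) from our finite identities in a few lines. Section 4, which is not needed for the Theorem, applies the same argument to Wang's $A^{(2)}_{6n+3}$ identities.

The individual ingredients have classical sources, although all are proved here. Lemma 1 is the simplest case of Bailey's lemma, in the symmetric form used by Bressoud [Br] and Paule [P]. Avoiding the Bailey lattice by shifting a symmetric sum, as in Lemma 2, is an idea found in [P] and [ASW, §3]. Lemma 3 is a uniform version of Bailey pairs in group A of Rogers and Slater [R, Sl]. Its case $\varepsilon=1$ is Schur's finite pentagonal number theorem [Sch].

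## 2. The proof

For a function $f$ on $\mathbb Z$ and any $N\in\mathbb Z$, define the finite sum
$$\langle f\rangle_N=\langle f(m)\rangle_N=\sum_{r+s=N}\frac{f(r-s)}{(p)_r(p)_s}.$$
Inside a bracket, $m$ always stands for $r-s$. The sum is $0$ for $N<0$.

Exchanging $r$ and $s$ gives $\langle f(m)\rangle_N=\langle f(-m)\rangle_N$. In particular, **odd functions have bracket zero**.

The rule $(1-p^r)/(p)_r=1/(p)_{r-1}$ holds for every integer $r$. Since $p^r=q^{N+m}$ and $p^s=q^{N-m}$, it gives
$$\big\langle(1-q^{N\pm m})f(m)\big\rangle_N=\big\langle f(m\pm1)\big\rangle_{N-1}.\tag{3}$$

**Lemma 1.** *For every $f$ and $N$,*
$$\sum_{M+2j=N}\frac{q^{M^2/2}}{(p)_j}\,\langle f\rangle_M=\big\langle q^{m^2/2}f(m)\big\rangle_N.\tag{4}$$

*Proof.* We first prove the Durfee rectangle identity: for $r,s\ge0$,
$$\frac1{(p)_r(p)_s}=\sum_{j\in\mathbb Z}T_r(j),\qquad\text{where }\ T_r(j)=\frac{p^{(r-j)(s-j)}}{(p)_j(p)_{r-j}(p)_{s-j}}.$$
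It is trivial for $r=0$. For $r\geq 1$, writing $1-p^r=(1-p^{r-j})+p^{r-j}(1-p^j)$ gives
$$(1-p^r)T_r(j)=p^{s-j}T_{r-1}(j)+(1-p^{s-j+1})T_{r-1}(j-1).$$
Hence $(1-p^r)\sum_jT_r(j)=\sum_jT_{r-1}(j)$, and the identity follows by induction.

Now multiply it by $q^{m^2/2}f(m)$, where $m=r-s$, and sum over $r+s=N$. Since $m^2/2+2(r-j)(s-j)=(N-2j)^2/2$, the result is (4). ∎

Call $f$ **skew** if $q^mf(m-1)$ is an odd function of $m$.

**Lemma 2.** *Let $f$ be skew. Then $g(m)=q^{m^2/2+m}f(m)$ is skew, and for all $N\in\mathbb Z$,*
$$\langle q^mf(m)\rangle_N=q^N\langle f\rangle_N,\tag{5}$$
$$\sum_{M+2j=N}\frac{q^{M^2/2+M}}{(p)_j}\,\langle f\rangle_M=\big\langle q^{m^2/2+m}f(m)\big\rangle_N.\tag{6}$$

*Proof.* We have $g(m-1)=q^{(m^2-1)/2}f(m-1)$. The factor $q^{(m^2-1)/2}$ is even, so $g$ is skew.

Applying (3) with the lower sign to $q^mf(m)$ gives (5):
$$\langle(q^m-q^N)f(m)\rangle_N=q^{-1}\langle q^mf(m-1)\rangle_{N-1}=0.$$
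Similarly, (3) with the upper sign gives, for every $M\in\mathbb Z$,
$$\langle f\rangle_M=\langle(1-q^{M+1+m})f(m-1)\rangle_{M+1}=\langle f(m-1)\rangle_{M+1}.\tag{7}$$
Use (7) for $f$, then Lemma 1, then (7) for $g$. The left side of (6) becomes
$$\sum_{M+2j=N}\frac{q^{((M+1)^2-1)/2}}{(p)_j}\langle f(m-1)\rangle_{M+1}=\langle g(m-1)\rangle_{N+1}=\langle g\rangle_N.\qquad∎$$

From the six values of $\psi$ we see that $\psi(m-1)$ is odd and that $\psi(1-m)=\psi(m)$. For $a>0$ put
$$f_a(m)=\psi(m)\,q^{\,a\,m(m+2)/6-m}.$$
This function is bounded. It is skew because $q^mf_a(m-1)=\psi(m-1)\,q^{1+a(m^2-1)/6}$.

**Lemma 3.** *For $\varepsilon\in\{0,1\}$ and $N\ge0$,*
$$\langle f_{1+\varepsilon}\rangle_N=\frac{q^{(1-\varepsilon)(N^2/2-N)}}{(p)_N}.$$

*Proof.* Let $f=f_{1+\varepsilon}$. Direct substitution shows that $f(1-m)=q^{(1-\varepsilon)(m-1/2)}f(m)$. Therefore
$$\begin{aligned}
(1-p^N)\langle f\rangle_N&=\langle(1-q^{N+m})f(m)\rangle_N&&\text{by (5)}\\
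&=\langle f(1-m)\rangle_{N-1}&&\text{by (3) and }m\mapsto-m\\
&=q^{(1-\varepsilon)(N-3/2)}\langle f\rangle_{N-1}&&\text{by (5), as }1-\varepsilon\in\{0,1\}.
\end{aligned}$$
Since $\langle f\rangle_0=f(0)=1$, the lemma follows by induction. ∎

**Proof of the Theorem.** Let $f$ be bounded and skew, and put
$$W=\tfrac12(N_1^2+\dots+N_k^2)+\sum_{t=k+1-b}^{k}N_t .$$
A prime on a sum means that all the $N_t$ have the same parity.

Fix $N_0\ge0$. On the left side below, sum over $N_k,N_{k-1},\dots,N_1$ in that order. Use (6) for the first $b$ summations, which is allowed because each of them preserves skewness. Use (4) for the other $k-b$. This gives
$$\sideset{}{'}\sum_{N_0\ge N_1\ge\dots\ge N_k\ge0}\frac{q^W\langle f\rangle_{N_k}}{\prod_{t=0}^{k-1}(p)_{(N_t-N_{t+1})/2}}=\big\langle q^{km^2/2+bm}f(m)\big\rangle_{N_0}.$$

Let $N_0\to\infty$, once through even values and once through odd values. Dominated convergence applies on both sides, because $0\le1/(p)_r\le1/(p)_\infty$ and $\langle f\rangle_N=O(N+1)$. Adding the two limits and multiplying by $(p)_\infty$, we obtain
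$$\sideset{}{'}\sum_{N_1\ge\dots\ge N_k\ge0}\frac{q^W\langle f\rangle_{N_k}}{\prod_{t=1}^{k-1}(p)_{(N_t-N_{t+1})/2}}=\frac1{(p)_\infty}\sum_{m\in\mathbb Z}q^{km^2/2+bm}f(m).\tag{8}$$

For $f=f_a$, the sum on the right is, by (2),
$$\sum_{m\in\mathbb Z}\psi(m)\,q^{(3k+a)m(m-1)/6+(b-1+(k+a)/2)m}=Q\big(q^{3k+a},q^{\,b-1+(k+a)/2}\big).\tag{9}$$

Take $a=1+\varepsilon$. Then the right side of (8) is the right side of (1). On the left side of (8), substitute
$$N_k=i,\qquad N_t=i+2J_t\quad(1\le t<k).$$
Then $(N_t-N_{t+1})/2=j_t$, the variables $i,j_1,\dots,j_{k-1}$ range freely over the nonnegative integers, and
$$W+(1-\varepsilon)(i^2/2-i)=E .$$
By Lemma 3, the left side of (8) is therefore the left side of (1). ∎

## 3. The quintuple product identity

For completeness we prove (2) for $0<w<1$ by the standard functional equation argument. Lemma 3, which did not use (2), supplies the constant.

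Expand $Q(w,x)=\sum_mc_mx^m$ as a Laurent series in $x\ne0$. The product satisfies
$$Q(w,x)=x\,Q(w,1/x)=-wx^3\,Q(w,wx).$$
So $c_m=c_{1-m}$ and $c_{m+3}=-w^{m+1}c_m$. In particular $c_1=c_0$, and $c_{-1}=c_2=-c_{-1}$ forces $c_2=0$. Hence $c_m=c_0\,\psi(m)w^{m(m-1)/6}$ for all $m$.

Choose $q$ with $p=w$. Let $N\to\infty$ through each parity in $\langle f_2\rangle_N=1/(p)_N$, and add the two limits. This gives
$$\sum_m\psi(m)w^{m(m-1)/6}=2(w;w)_\infty .$$
Also $Q(w,1)=2(w;w)_\infty$, because $(-w;w)_\infty=(w^2;w^2)_\infty/(w;w)_\infty=1/(w;w^2)_\infty$. Thus $c_0=1$. ∎

## 4. A by-product: type $A^{(2)}_{6n+3}$

The Theorem came from $a=1,2$. The choice $a=6$ gives [TT, Conjecture 1.3], first proved by Wang [Wa].

**Proposition.** *Let $n\ge1$ and $0\le b\le2n$. Put $N_t=i+3j+3h+2(l_t+\dots+l_{2n})$, and define $W$ as above with $k=2n$. Then*
$$\sum_{i,j,h,l_1,\dots,l_{2n}\ge0}\frac{q^{W}\,p^{\,il_{2n}+i+j+2h}}{(p)_i\,(p^3;p^3)_j\,(p^3;p^3)_h\,(p)_{l_1}\cdots(p)_{l_{2n}}}=\frac{Q(q^{6n+6},q^{n+2+b})}{(p)_\infty}.$$

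*Proof.* By (8) and (9) with $a=6$, it suffices to show that
$$\langle f_6\rangle_N=\sum_{i+3j+3h+2l=N}\frac{p^{\,il+i+j+2h}}{(p)_i\,(p^3;p^3)_j\,(p^3;p^3)_h\,(p)_l}.\tag{10}$$
We multiply both sides by $z^N$, where $0<|z|<1$, and sum over $N$. In this section only, we use the $q$-binomial theorem and Euler's identity [GR, §1.3]:
$$\sum_{r\ge0}\frac{(c;p)_r}{(p)_r}u^r=\frac{(cu;p)_\infty}{(u;p)_\infty}\quad(|u|<1),\qquad\sum_{r\ge0}\frac{p^{r(r-1)/2}}{(p)_r}u^r=(-u;p)_\infty .$$

On the right side of (10), summing over $i,j,h$ and then over $l$ gives
$$\frac1{(pz;p)_\infty(pz^3,p^2z^3;p^3)_\infty}\sum_{l\ge0}\frac{(pz;p)_l}{(p)_l}z^{2l}=\frac{(p^3z^3;p^3)_\infty}{(pz,z^2;p)_\infty}.\tag{11}$$

For the left side, let $|y|=1$. Summing over $r$ and then over $s$ gives
$$\sum_{N\ge0}\big\langle y^mp^{m(m+1)/2}\big\rangle_Nz^N=(-pyz;p)_\infty\sum_{s\ge0}\frac{(-1/(yz);p)_s}{(p)_s}z^{2s}=\Big(1+\frac zy\Big)\frac{(-pyz,-pz/y;p)_\infty}{(z^2;p)_\infty}.$$
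Now $f_6(m)=\psi(m)p^{m(m+1)/2}$. If $\zeta$ is a primitive sixth root of unity, then $\psi(m)=(\zeta^{m+1}-\zeta^{-m-1})/(\zeta-\zeta^{-1})$. Combining the cases $y=\zeta$ and $y=\zeta^{-1}$ therefore gives
$$\sum_{N\ge0}\langle f_6\rangle_Nz^N=\frac{(-p\zeta z,-pz/\zeta;p)_\infty}{(z^2;p)_\infty}.$$
This equals (11), because $(1+\zeta u)(1+u/\zeta)=(1-u^3)/(1-u)$. ∎
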